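\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\z}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\begin{center}
{\large\bf Landau's recursion and the classical limit of\\
a $q$-analogue of the Riemann zeta function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf 1. Introduction}
\end{center}

It has been known for more than a century that the Riemann zeta function can be continued to the whole plane with little more than the binomial theorem. Cut $\int_1^\infty x^{-s}\,dx$ into the pieces $\int_0^1(n-x)^{-s}\,dx$ with $n\ge2$, and expand each integrand in powers of $x$. The outcome is Landau's formula (\cite{L}; see \cite[\S2.14]{Ti} and the exposition \cite{ERW})
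$$
\frac1{s-1}=\bigl(\z(s)-1\bigr)+\frac{s}{2!}\bigl(\z(s+1)-1\bigr)
+\frac{s(s+1)}{3!}\bigl(\z(s+2)-1\bigr)+\cdots .
$$
It expresses $\z(s)$ through $\z(s+1),\z(s+2),\ldots$, so each use of it moves the domain of $\z(s)$ one unit to the left.

For $0<q<1$, put $[x]_q=(1-q^x)/(1-q)$. Kaneko, Kurokawa and Wakayama \cite{KKW} introduced the $q$-analogue
\begin{equation}\label{eq:def}
\z_q(s)=\sum_{n=1}^\infty\frac{q^{n(s-1)}}{[n]_q^s}\qquad(\re(s)>1)
\end{equation}
and continued it meromorphically to $\C$. Their main theorem \cite[Theorem 2]{KKW} says that $\z_q(s)\to\z(s)$ as $q\uparrow1$ for {\em every} $s\ne1$, even where the series diverges.

Their proof starts from the Euler--Maclaurin formula, expands the remainder in a Fourier series as in Ueno--Nishizawa \cite{UN}, and continues the resulting incomplete beta functions by repeated integration by parts. Zhao \cite{Z} and Kawagoe--Wakayama--Yamasaki \cite{KWY} carried this method over to multiple and Hurwitz zeta functions. Wakayama--Yamasaki \cite{WY} gave another proof, based on Mellin transforms, Poisson summation and Stirling's formula. Tomita \cite{To} studied classical limits through $q$-versions of Hermite's integral formula, whose classical form comes from Abel--Plana summation.

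The purpose of this note is to prove the theorem with no summation formula, Fourier series, contour integral or auxiliary special function. We find a recursion of Landau's type for $\z_q(s)$ whose coefficients are continuous up to $q=1$, and whose leading coefficient does not vanish there (Proposition 1). In the next section it carries continuity in $q$ to the left, one unit at a time (Proposition 2), and the theorem follows. We use only the binomial theorem, uniform convergence and the identity theorem. The continuations that are needed, that of $\z(s)$ included, are constructed on the way.

From now on $1/2\le q\le1$, and {\em the value $q=1$ is allowed}. We put
$$
\rho(q)=\frac{q-1}{\log q}\quad(q<1),\qquad \rho(1)=1,\qquad [x]_1=x,
$$
so that $\z_1(s)=\z(s)$. Since $[x]_q=\rho(q)^{-1}\int_0^xq^u\,du$, the function $[x]_q$ is continuous in $(q,x)$ and increasing in $x$. Its values at $x=-1/2$ and $x=1/2$ are $-1/(q+\sqrt q)$ and $1/(1+\sqrt q)$, so
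\begin{equation}\label{eq:small}
\bigl|[x]_q\bigr|\le\frac56\qquad(|x|\le1/2).
\end{equation}
Write $\ph_s(x)=q^{x(s-1)}/[x]_q^s$ for $x>0$. For integers $n\ge1$ we have $q^n/[n]_q\le1$, and the inequality of the arithmetic and geometric means\footnote{It is applied to $[n]_q$ in the same way in \cite[\S3]{KWY}, to find a zero-free half-plane.} gives $[n]_q=1+q+\cdots+q^{n-1}\ge nq^{(n-1)/2}$. Hence
\begin{equation}\label{eq:bound}
|\ph_s(n)|=\frac{q^n}{[n]_q^2}\left(\frac{q^n}{[n]_q}\right)^{\re(s)-2}
\le\frac1{n^2}\qquad(\re(s)\ge2).
\end{equation}
Finally, we set
$$
Z_q(s)=(s-1)\z_q(s),\qquad
c_k(q,s)=\int_{-1/2}^{1/2}q^{x(s-1)}[x]_q^k\,dx\quad(k\ge0).
$$
Each $c_k(q,s)$ is continuous in $(q,s)$ and entire in $s$.

\medskip
\noindent{\bf Proposition 1.} {\em For $1/2\le q\le1$ and $\re(s)>2$,}
\begin{equation}\label{eq:rec}
\sum_{k=0}^\infty\binom{1-s}{k}c_k(q,s)\,Z_q(s+k)=\rho(q)\,(q+\sqrt q)^{s-1}.
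\end{equation}

\noindent{\it Proof.} We compute $I=\int_{1/2}^\infty\ph_s(x)\,dx$ in two ways. The substitution $y=q^{-x}[x]_q=-[-x]_q$ has $q^{-x}dx=\rho(q)\,dy$, and gives\footnote{This integral, taken from $1$ instead of $1/2$, is the first term of the Euler--Maclaurin expansion in \cite{KKW}.}
$$
I=\rho(q)\int_{1/(q+\sqrt q)}^\infty y^{-s}\,dy
=\rho(q)\,\frac{(q+\sqrt q)^{s-1}}{s-1}.
$$
Next let $n\ge1$ and $|x|\le1/2$. Since $[n+x]_q=[n]_q+q^n[x]_q$, the binomial theorem, which applies by \eqref{eq:small}, gives
\begin{align*}
\ph_s(n+x)&=q^{x(s-1)}\ph_s(n)\left(1+\frac{q^n}{[n]_q}[x]_q\right)^{-s}\\
&=\sum_{k=0}^\infty\binom{-s}{k}q^{x(s-1)}[x]_q^k\,\ph_{s+k}(n).
\end{align*}
By \eqref{eq:small} and \eqref{eq:bound}, the general term has absolute value at most $2^{|s-1|}\bigl|\binom{-s}{k}\bigr|(5/6)^kn^{-2}$, which is summable over $k$ and $n$. We may therefore integrate over $|x|\le1/2$ and sum over $n$ term by term, and we get
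$$
I=\sum_{k=0}^\infty\binom{-s}{k}c_k(q,s)\,\z_q(s+k).
$$
Now multiply by $s-1$ and use $(s-1)\binom{-s}{k}=(s+k-1)\binom{1-s}{k}$. \qed

\noindent{\it Remark.} At $q=1$, formula \eqref{eq:rec} is just the midpoint form of Landau's formula. For $q<1$, Tamang--Sarkar \cite{TS} obtained a translation formula for the related series $\sum q^{ns}/[n]_q^s$ from the binomial expansion of the shift $n\mapsto n+1$, and used its multiple version for continuation at fixed $q$. Its leading coefficient is $1-q^s$, so solving for the leading term becomes singular as $q\uparrow1$. Averaging over the shifts $n\mapsto n+x$ avoids this, because $c_0(1,s)=1$.

\begin{center}
{\bf 2. Main results}
\end{center}

Consider the region
$$
D=\{(q,s)\mid 1/2\le q\le1,\ s\in\C,\ |\im(s)\log q|<2\pi\}.
$$
Its section at $q<1$ is a horizontal strip, and its section at $q=1$ is the whole plane. The leading coefficient in \eqref{eq:rec} is
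$$
c_0(q,s)=\frac{\sinh w}{w},\qquad w=\frac{(s-1)\log q}2,
$$
read as $1$ when $w=0$. It has no zero on $D$, because $|\im(w)|<\pi$ there.

\medskip
\noindent{\bf Proposition 2.} {\em The function $Z_q(s)$, given for $\re(s)>2$ by the series \eqref{eq:def}, extends to a function on $D$ which is continuous in $(q,s)$, holomorphic in $s$, and satisfies \eqref{eq:rec}.}

\medskip
\noindent{\it Proof.} Call a function {\em regular} if it is continuous in $(q,s)$ and holomorphic in $s$, and let $D_j$ be the part of $D$ where $\re(s)>j$. By \eqref{eq:bound}, $Z_q(s)$ is regular on $D_2$, and $|Z_q(s)|\le2|s-1|$ there.

Suppose that it has a regular extension to $D_j$ for some integer $j\le2$, and consider on $D_{j-1}$ the expression
\begin{equation}\label{eq:solve}
\frac1{c_0(q,s)}\left\{\rho(q)(q+\sqrt q)^{s-1}
-\sum_{k=1}^\infty\binom{1-s}{k}c_k(q,s)\,Z_q(s+k)\right\}.
\end{equation}
Every term of the series is regular, since $(q,s+k)\in D_j$. Fix $R>0$. If $|s-1|\le R$ and $k>R+1$, then $(q,s+k)\in D_2$, so by \eqref{eq:small} the $k$-th term has absolute value at most
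$$
\binom{R+k-1}{k}\cdot2^R\left(\frac56\right)^k\cdot2(R+k).
$$
These bounds do not depend on $(q,s)$, and their sum converges by the ratio test. Hence \eqref{eq:solve} is regular on $D_{j-1}$. It equals $Z_q(s)$ on $D_2$ by Proposition 1, and therefore on $D_j$ by the identity theorem, applied for each fixed $q$. Thus it extends $Z_q(s)$ to $D_{j-1}$, where \eqref{eq:rec} holds by construction. Descending induction on $j$ completes the proof. \qed

When $s$ is an integer not exceeding $1$, the sum in \eqref{eq:rec} is finite. The first two cases recover values found in \cite{KKW}.

\medskip
\noindent{\it Example 1.} At $s=1$ only the term $k=0$ survives, and $Z_q(1)=\rho(q)$. So $\z_q(s)$ has residue $(q-1)/\log q$ at $s=1$ when $q<1$, and $\z(s)$ has residue $1$.

\medskip
\noindent{\it Example 2.} At $s=0$ and $q<1$ we have $c_0=\rho(q)/\sqrt q$ and $c_1=(c_0-1)/(1-q)$. The recursion reads $-c_0\z_q(0)+c_1\rho(q)=\rho(q)/(q+\sqrt q)$, which gives
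$$
\z_q(0)=\frac1{q-1}-\frac1{\log q}.
$$

We now obtain the theorem of Kaneko, Kurokawa and Wakayama, with locally uniform convergence.

\medskip
\noindent{\bf Theorem.} {\em Let $K\subset\C$ be compact. For $q$ close enough to $1$ the function $(s-1)\z_q(s)$ has no pole in $K$, and as $q\uparrow1$ it converges to $(s-1)\z(s)$ uniformly on $K$. In particular,}
$$
\lim_{q\uparrow1}\z_q(s)=\z(s)\qquad(s\in\C,\ s\ne1).
$$

\noindent{\it Proof.} By uniqueness of analytic continuation, the function of Proposition 2 is the continued $(s-1)\z_q(s)$ when $q<1$, and the continued $(s-1)\z(s)$ when $q=1$. If $q_0<1$ is close enough to $1$, the compact set $[q_0,1]\times K$ lies in $D$, and the function is uniformly continuous on it. \qed

The limits at the non-positive integers \cite[Theorem 1]{KKW} come from the same recursion. We normalize the Bernoulli numbers by $te^t/(e^t-1)=\sum_{m\ge0}B_mt^m/m!$.

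\medskip
\noindent{\bf Corollary.} {\em For $m=0,1,2,\ldots$,}
$$
\lim_{q\uparrow1}\z_q(-m)=\z(-m)=-\frac{B_{m+1}}{m+1}.
$$

\noindent{\it Proof.} Put $b_m=Z_1(1-m)$. At $q=1$ and $s=1-m$, formula \eqref{eq:rec} becomes
$$
\sum_{k=0}^m\binom mk b_{m-k}\int_{-1/2}^{1/2}x^k\,dx=2^{-m}.
$$
As an identity of formal power series, this says
$$
\frac{e^{t/2}-e^{-t/2}}{t}\sum_{m=0}^\infty b_m\frac{t^m}{m!}=e^{t/2}.
$$
Hence $b_m=B_m$. Since $b_{m+1}=-(m+1)\z(-m)$, the Theorem gives the assertion. \qed

\noindent{\it Remarks.} 1) The argument also proves the Hurwitz version stated in \cite{KKW} and proved in \cite{KWY}: for $a>0$ and $s\ne1$, the continuation of $\z_q(s;a)=\sum_{n\ge0}\ph_s(n+a)$ tends to $\z(s;a)$. The first term is regular on $D$ and may be removed, so we can assume $a\ge1$. Then $q^{n+a}/[n+a]_q\le1$, and $|\ph_s(n+a)|\le|\ph_s(n+1)|$ for $\re(s)\ge2$. Integrating from $a-1/2$, we obtain \eqref{eq:rec} for $(s-1)\z_q(s;a)$, with $q^{a-1/2}/[a-1/2]_q$ in place of $q+\sqrt q$. The proofs of Proposition 2 and the Theorem are otherwise unchanged.

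\noindent 2) In \cite{KKW}, $\z_q(s)$ arises from the series $\sum q^{nt}/[n]_q^s$ by the choice $t=s-1$. The binomial expansion in Proposition 1 works for any $t$ with $\re(t)>0$. The role of the choice is to turn the integrand of $I$ into the pure power $y^{-s}$, which makes the right-hand side of \eqref{eq:rec} entire in $s$ and continuous up to $q=1$.

\end{document}
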